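# Conformal welding of compositions of random homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any finite composition of independent, uniformly rotated Gaussian multiplicative chaos homeomorphisms of the circle and their inverses, with arbitrary subcritical parameters, is almost surely the welding homeomorphism of a unique Jordan curve with Hölder continuous Riemann maps. The theorem of Astala, Jones, Kupiainen and Saksman is the case of one factor. Quasisymmetric maps and Malliavin's canonical Brownian motion are also allowed as factors. The latter can be welded at all times simultaneously, which gives a continuous process of Jordan curves. The proof rests on a moment inequality for the number of regular scales at a point, in a form that is inherited by compositions.

## 1. Introduction

A Jordan curve has two Riemann maps, $f_+$ from the unit disc onto its interior and $f_-$ from the exterior disc onto its exterior. They determine a homeomorphism $\phi=f_+^{-1}\circ f_-$ of the circle $\mathbb T=\mathbb R/\mathbb Z$, and a homeomorphism arising in this way is called a *welding*. Every quasisymmetric homeomorphism is a welding, but the random homeomorphisms met in conformally invariant probability are not quasisymmetric.

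Let $X$ be the Gaussian field on the unit circle with covariance $-\log|z-z'|$, and let $\tau$ be the chaos measure $e^{\beta X}dx$. Astala, Jones, Kupiainen and Saksman [AJKS] proved that for $\beta^2<2$ the map
$$h_\beta(x)=\tau([0,x])/\tau([0,1])\tag{1.1}$$
is almost surely a welding, with a curve that is unique up to Möbius maps.

Later work has dealt with two independent factors $h,h'$. The published version of [AJKS] treats $h\circ (h')^{-1}$. Sheffield [Sh] showed that the other order, $h^{-1}\circ h'$, leads to SLE when the parameters are equal; see [FS] for the version on the circle with a uniform rotation, and [HP, KMSc] for the critical case. Binder and Kojar [BK] and Kupiainen, McAuley and Saksman [KMS] solved this welding problem directly for small parameters, which in [KMS] may differ.

We consider any number of factors. The problem does not reduce to shorter compositions, because weldings do not form a group: every circle homeomorphism is a composition of two of them [Ro]. It also has a continuous analogue. Malliavin's canonical Brownian motion $\Phi_t$ on the homeomorphism group [Ma] is a composition of independent infinitesimal maps whose derivatives are log-correlated. Its welding was studied in [AMT], and existence and uniqueness are mentioned as open in the introduction of [AJKS].

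Let $\Theta$ denote a uniformly distributed rotation, independent of everything else. Our main result is the following.

*Let $\phi_1,\dots,\phi_n$ be independent random homeomorphisms, each of one of the forms*
$$h_\beta,\qquad h_\beta^{-1}\circ\Theta,\qquad \psi\circ\Theta,\qquad \Phi_t .\tag{1.2}$$
*Here $\beta^2<2$, the deterministic quasisymmetric map $\psi$ and the time $t$ may change from factor to factor. Then almost surely $\phi_n\circ\dots\circ\phi_1$ is a welding, the curve is unique up to Möbius maps, and both Riemann maps are Hölder continuous. Moreover, almost surely $\Phi_t$ is a welding for all $t\ge0$, and its normalized curve depends continuously on $t$.*

The precise statements are Theorems 5.1 and 5.2. We do not treat critical factors, $\beta^2=2$, or compositions in which the same random factor occurs twice. Our proof also needs the rotations in (1.2).

As in [AJKS] and [KMS], we look for many annuli of definite modulus around each point of a fine grid. The new ingredient is the way they are counted. The classical scaling relation $\mathbb E|h_\beta(I)|^q\approx|I|^{\zeta(q)}$ has $\zeta(q)>1$ for $q$ slightly above $1$. We prove a version of it that is restricted to an arbitrary set of scales and counts only the scales at which the map is regular. Its output is again a set of scales, which can be passed to the next factor. Exponents greater than $1$ therefore persist under composition, and such an exponent is what a union bound over the grid requires.

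Section 2 contains the deterministic tools, and Section 3 describes the random homeomorphisms. The main estimate is proved in Section 4 and the theorems in Section 5.

All homeomorphisms preserve orientation and are identified with their lifts to $\mathbb R$. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Conformal welding

### 2.1. Existence and uniqueness

For signed measures on $\mathbb T$ consider the positive semidefinite form
$$\langle\sigma,\sigma'\rangle=\iint\log\frac1{|e^{2\pi ix}-e^{2\pi iy}|}\,\sigma(dx)\,\sigma'(dy).$$
Suppose $u$ is continuous, of bounded variation, and $|du|$ has finite energy. Then the harmonic extension of $u$ has Dirichlet integral $\mathcal E(u)=\pi^{-1}\langle du,du\rangle$.

We use three known results.

* A quasisymmetric map is the welding of a quasicircle [AIM].
* If one Riemann map of a Jordan curve is Hölder continuous, the curve is conformally removable [JS]. It is then determined by its welding up to Möbius maps [AJKS, Corollary 2.5].
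* Let $U\in W^{1,2}_{\rm loc}(\mathbb C)$ be continuous, equal to $1$ on a continuum $E$ and to $0$ on a continuum $F$. Put $d=\operatorname{dist}(E,F)/\min(\operatorname{diam}E,\operatorname{diam}F)$. Teichmüller's estimate [Vu, §7] gives
$$\int|\nabla U|^2\ge c\max\{\log(1/d),\,1/\log(2+d)\}.\tag{2.1}$$

**Proposition 2.1.** *Let $\phi$ be a homeomorphism of $\mathbb T$, and let $C_0>0$ and $\alpha,\ell_0\in(0,1)$. Suppose that every arc $I$ with $|I|\le\ell_0$ satisfies $|\phi(I)|\le|I|^\alpha$. Suppose also that for every such arc there is a piecewise linear function $u$, equal to $1$ on $\phi(I)$ and to $0$ on an arc of length $1/4$, with*
$$\mathcal E(u)+\mathcal E(u\circ\phi)\le C_0/\log(1/|I|).$$
*Then $\phi$ has a unique welding normalized by $f_-(z)=z+O(1/z)$, and $f_-$ is $c/C_0$-Hölder on $\mathbb T$. Its Hölder constant, and the modulus of continuity of $(f_+|_{\mathbb T})^{-1}$, are controlled by $C_0,\alpha,\ell_0$.*

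*Proof.* The map $g=\phi^{-1}$ satisfies $|g(J)|\ge c|J|^{1/\alpha}$ for all arcs $J$. Its piecewise linear interpolants $g_n$ at the points $j/n$ satisfy the same bound with a smaller $c$. Let $f_{\pm,n}$ be the normalized welding of $g_n^{-1}$, and put
$$\gamma_n=f_{+,n}|_{\mathbb T}=f_{-,n}\circ g_n.$$
These quasicircles lie in $\{|z|\le2\}$. The normalization and the two-constants theorem, applied to $f_{-,n}$, bound $\operatorname{diam}\gamma_n(J)$ from below by a positive function of $|J|$, uniformly in $n$.

Let $u$ be piecewise linear. Then
$$\mathcal E(u\circ g_n^{-1})=\frac1\pi\iint\log\frac1{|e^{2\pi ig_n(x)}-e^{2\pi ig_n(y)}|}\,u'(x)u'(y)\,dx\,dy\ \longrightarrow\ \mathcal E(u\circ\phi)$$
by dominated convergence. Extend $u\circ\gamma_n^{-1}$ harmonically to both sides of $\gamma_n$. The extension is continuous and belongs to $W^{1,2}_{\rm loc}$, as one sees by straightening the quasicircle. Its Dirichlet integral is $\mathcal E(u)+\mathcal E(u\circ g_n^{-1})$. Hence (2.1) and the hypothesis give
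$$\limsup_n\operatorname{diam}\gamma_n(\phi(I))\le C|I|^{c/C_0}.$$
The sequence $\gamma_n$ is therefore equicontinuous, and a subsequence converges to some $\gamma$.

For $x\ne y$, take a piecewise linear $u$ equal to $1$ near $x$ and to $0$ near $y$. Both energies are bounded in terms of the distance from $x$ to $y$ and the given constants. By (2.1) we get a positive lower bound for $|\gamma(x)-\gamma(y)|$ with the same dependence. Thus $\gamma$ is a Jordan curve.

By the maximum principle, $f_{\pm,n}$ converge uniformly along the subsequence, with boundary limits $\gamma$ and $\gamma\circ\phi$. By the argument principle the limits are Riemann maps for $\gamma$. Since $\gamma\circ\phi$ is Hölder continuous, so is $f_-$, and uniqueness follows. ∎

### 2.2. Regular rings

The *germ* of $\phi$ at $x$ is $\phi^x(\xi)=\phi(x+\xi)-\phi(x)$. A *ring* is a set
$$R(r',r)=\{\xi\in\mathbb R: r'\le|\xi|\le r\},\qquad r/r'\ge e.$$
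For $T\ge1$, the *$T$-rings* are the sets $R(e^{-(j+1)T},e^{-jT})$ with $j\ge1$. The *depth* of this $T$-ring is $(j+1)T$.

An increasing homeomorphism $g$ with $g(0)=0$ is *$M$-regular* on $R(r',r)$ if every interval $J\subset R(r',r)$ satisfies
$$\frac1M\Big(\frac{|J|}r\Big)^M\le\frac{|g(J)|}{|g([-r,r])|}\le M\Big(\frac{|J|}r\Big)^{1/M}.\tag{2.2}$$

**Lemma 2.2.** *In both statements below, $M'$ depends only on $M$ and $T'$.*

*(i) Let $g_1$ be $M$-regular on a $T'$-ring $R'$, and let $g_2$ be $M$-regular on a ring $R''$ with $g_2(R'')\subset R'$. Then $g_1\circ g_2$ is $M'$-regular on $R''$.*

*(ii) Let $g$ be $M$-regular on $R=R(r',r)$, where $r/r'\le M$ and $|g(\pm r')|\ge|g([-r,r])|/M$. Put*
$$G=\log\frac{\min_\pm|g(\pm r)|}{\max_\pm|g(\pm r')|}.$$
*Then $g(R)$ contains at least $G/T'-3$ distinct $T'$-rings on which $g^{-1}$ is $M'$-regular.*

*Proof.* (i) Let $r_1$ and $r_2$ be the outer radii of $R'$ and $R''$. Then $|g_2([-r_2,r_2])|\asymp r_1$, and $g_2(R'')$ contains an interval of comparable length. Hence $|g_1g_2([-r_2,r_2])|\asymp|g_1([-r_1,r_1])|$. Now compose the two inequalities (2.2).

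(ii) The stated number of $T'$-rings fit between the two radii that define $G$. If one of them has outer radius $r_1$, then $r_1\asymp|g([-r,r])|$ and $|g^{-1}([-r_1,r_1])|\asymp r$. Now invert (2.2). ∎

**Lemma 2.3.** *Suppose $(\phi^x)^{-1}$ is $M$-regular on $n$ distinct $1$-rings and maps each of them into $R(e^{-K},e^{-1})$. Let $I=[x-e^{-K},x+e^{-K}]$. Then $|\phi(I)|\le e^{-n}$. Moreover, there is a piecewise linear $u$, equal to $1$ on $\phi(I)$ and to $0$ on an arc of length $1/4$, with $\mathcal E(u)+\mathcal E(u\circ\phi)\le C(M)/n$.*

*Proof.* The first claim holds because all the rings surround $\phi^x([-e^{-K},e^{-K}])$.

Let $r_1>\dots>r_n$ be their outer radii. Put $g=(\phi^x)^{-1}$ and $\lambda_i=|g([-r_i,r_i])|$. By (2.2),
$$\lambda_{i+1}\le(1-c)\lambda_i,\qquad |g(\pm r_i/2)|\ge c\lambda_i.$$
Let $u_i$ be $1$ on $[-r_i/2,r_i/2]$, zero outside $[-r_i,r_i]$, and linear in between.

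The measure $\sigma_i=d(u_i\circ\phi^x)$ is the difference of two probability measures carried by $\{c\lambda_i\le|\xi|\le\lambda_i\}$. Each of them gives mass at most $C(\ell/\lambda_i)^{1/M}$ to intervals of length $\ell$. Therefore $\langle\sigma_i,\sigma_i\rangle\le C$.

For $j>i$ we have $|\langle\sigma_i,\sigma_j\rangle|\le C\lambda_j/\lambda_i$. If $\lambda_j\ge c\lambda_i/2$, this follows from Cauchy–Schwarz. Otherwise it holds because $\sigma_j$ has total mass zero and the potential of $\sigma_i$ is $C/\lambda_i$-Lipschitz on $[-\lambda_j,\lambda_j]$.

Summing gives $\mathcal E(\sum u_i\circ\phi^x)\le Cn$, and the same argument gives $\mathcal E(\sum u_i)\le Cn$. Take $u=n^{-1}\sum u_i(\,\cdot-\phi(x))$. ∎

## 3. Random homeomorphisms of $\mathbb T$

### 3.1. The exponential of the free field

We use the white noise representation of Bacry and Muzy in the form given in [AJKS, §3.2]. Take white noise on $\mathbb T\times(0,\infty)$ with intensity $y^{-2}dx\,dy$. The *cone* of $x$ is
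$$\{(x',y):\operatorname{dist}(x,x')<\pi^{-1}\arctan(\pi y/2)\}.$$
Its width at height $y$ is at most $y$. Let $H_r(x)$ be the noise of the part of this cone above height $r$. Then (1.1) holds with
$$\tau=\lim_{r\to0}e^{\beta H_r-\beta^2\mathbb EH_r^2/2}\,dx.$$

Let $\mathbb P^*$ be the rooted law, under which the noise has drift $\beta$ on the cone of $0$. Girsanov's formula [BP] reads $\mathbb E\int F(\tau(x+\cdot))\,\tau(dx)=\mathbb E^*F(\tau)$. Consequently, every germ of $h_\beta^{-1}\circ\Theta$ is distributed as $h_\beta^{-1}$ under the law
$$\tau(\mathbb T)^{-1}d\mathbb P^*.\tag{3.1}$$

For integers $k\ge0$ put
$$B_k=\{x\in\mathbb T:\operatorname{dist}(x,0)\le e^{-k}\},\qquad A_k=B_k\setminus B_{k+1},$$
and let $A_k^\pm$ be the two halves of $A_k$. Define
$$y_k=\beta H_{e^{-k}}(0)-\tfrac{\beta^2}2\mathbb EH_{e^{-k}}(0)^2-k .$$
The increments of $y$ are independent Gaussians with variances $\beta^2v_k$, where $v_k\le1$. Their means are $-1-\beta^2v_k/2$ under $\mathbb P$ and $-1+\beta^2v_k/2$ under $\mathbb P^*$. Thus, for $p\ge1$ and $l\ge k$,
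$$\mathbb Ee^{p(y_l-y_k)}\le e^{-\zeta_\beta(p)(l-k)},\qquad\mathbb E^*e^{-p(y_l-y_k)}\le e^{\chi_\beta(p)(l-k)},\tag{3.2}$$
where
$$\zeta_\beta(p)=p-\tfrac{\beta^2}{2}(p^2-p),\qquad \chi_\beta(p)=p+\tfrac{\beta^2}{2}(p^2-p).$$
Note that $\zeta_\beta(p)>1$ for $1<p<2/\beta^2$. Fix such a $p$.

**Lemma 3.1.** *There are constants $\alpha,\alpha'>0$ and random variables $\eta_k\ge0$ and $Z_k,Z_k'\ge1$ with the following properties, under both $\mathbb P$ and $\mathbb P^*$.*

*(i) We have*
$$|y_{k+1}-y_k|\le\eta_k,\qquad \tau(A_k^\pm)\ge e^{y_k-\eta_k},\qquad \tau(A_k)\le e^{y_k+\eta_k}Z_k.$$
*Every arc $J\subset A_k$ satisfies*
$$e^{y_k-\eta_k}(e^k|J|)^{\alpha'}/Z_k'\le\tau(J)\le e^{y_k+\eta_k}Z_k(e^k|J|)^\alpha .$$

*(ii) The sequence $(Z_k,Z_k')$ is independent of $y$. Any set of its terms with no two consecutive indices is independent. The moments $\mathbb EZ_k^p$ and $\mathbb EZ_k'$ are bounded.*

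*(iii) For every $\lambda>0$ and every finite set $\mathcal K$ of indices,*
$$\mathbb E\exp\Big(\lambda\sum_{k\in\mathcal K}\eta_k\Big)\le C(\lambda)^{\#\mathcal K}.$$

*Proof.* Let $\tau_k$ be $e^k$ times the chaos on $A_k$ formed from the noise below height $e^{-k-3}$. The region of noise that it uses is disjoint from the cone of $0$, and from the region used by $\tau_l$ when $|k-l|\ge2$. For $m<0$ and for $1\le m<2/\beta^2$,
$$\mathbb E\,\tau_k(J)^m\le C(m)(e^k|J|)^{\zeta_\beta(m)}.\tag{3.3}$$
For straight cones this is the moment bound and scaling law of [AJKS, §3.3 and Proposition 6.1]. Our cones are narrower, so Kahane's convexity inequality [BP] gives it here.

Put
$$Z_k=1+\tau_k(A_k)+\sup_J\frac{\tau_k(J)}{(e^k|J|)^\alpha},\qquad Z_k'=1+\sup_J\frac{(e^k|J|)^{\alpha'}}{\tau_k(J)}.$$
Summing (3.3) over the arcs of successive bisections of $A_k^\pm$ proves the moment bounds in (ii), for $\alpha$ small and $\alpha'$ large.

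On $A_k$ write $\tau=e^{y_k+\theta_k(x)}\tau_k$, and set
$$\eta_k=\sup_{A_k}|\theta_k|+|y_{k+1}-y_k|+\max_\pm\log^+\big(1/\tau_k(A_k^\pm)\big).$$
Then (i) holds. To prove (iii), Hölder's inequality lets us treat the three terms separately. The second term is independent for different $k$. The third is handled by (3.3), after separating even and odd $k$.

For the first term, $\theta_k(x)$ is, up to a bounded deterministic quantity, $\beta$ times the noise integrated against a difference $\varphi_{k,x}$ of two truncated cone indicators. The part of $\varphi_{k,x}$ at heights between $e^{l-k}$ and $e^{l-k+1}$, where $l\ge-3$, has squared $L^2$ norm at most $Ce^{-l}$. For fixed $l$, these parts have disjoint supports as $k$ varies. Hence
$$\Big\|\sum_{k\in\mathcal K}\pm\varphi_{k,x_k}\Big\|_2\le C\sqrt{\#\mathcal K}$$
for all choices of signs and of points $x_k\in A_k$. Dudley's bound gives $\mathbb E\sup|\theta_k|\le C$. The Borell–TIS inequality [AT] now yields the exponential moment bound. The drift under $\mathbb P^*$ changes each $\theta_k$ by a bounded amount. ∎

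Given $M_0$, call the index $k$ *wild* if $e^{\eta_k}Z_kZ_k'>M_0$. Part (i) has the following consequence.

**(R)** Suppose that none of the indices $a,\dots,b$ is wild, where $a\ge1$ and $b-a\le L$, and that $\tau(B_b)\le Le^{y_a}$. Then $h_\beta$ is $M$-regular on every ring contained in $\overline{A_a\cup\dots\cup A_b}$, with $M$ depending only on $L,M_0,\beta,p$.

Indeed, all the numbers $e^{y_k}$ with $a\le k\le b$ are then comparable to $\tau(B_a)$.

For small $\varepsilon>0$, let $k(b)$ be the least index that maximizes $e^{\varepsilon k}\tau(A_k)$ over $k\ge b$. Then $k(b)$ is nondecreasing in $b$, and
$$\tau(B_b)\le C(\varepsilon)\,e^{\varepsilon(k(b)-b)}\,\tau(A_{k(b)}).\tag{3.4}$$

**Lemma 3.2.** *For every $a>0$ there are integers $C_1\le C_2$ with the following property. For every small $\varepsilon>0$ and every sufficiently large $T$, there is $M_0$ such that, for all large integers $K$, the following statements hold outside an event of probability $e^{-aK}$, under either law.*

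1. *$e^{-\varepsilon K}\le\tau(\mathbb T)\le e^{C_1K}$, $\ \tau(A_K^\pm)\ge e^{-C_1K}$, and $\tau(B_{C_1K})\le e^{-K}\tau(\mathbb T)$.*
2. *$k(b)\le C_2K$ for all $b\le C_1K$.*
3. *Every set of at most $K/T$ indices below $2C_2K$ has $\sum\eta_k\le\varepsilon K$.*
4. *At most $\varepsilon K/T$ indices below $2C_2K$ are wild.*

*Proof.* Under both laws $y$ has a drift bounded above by a negative constant. With Lemma 3.1 this gives
$$\mathbb E\,\tau(B_k)^c\le Ce^{-c'k},\qquad \mathbb E\,\tau(A_k^\pm)^{-1}\le Ce^{Ck},$$
and it shows that $\tau(\mathbb T)$ has all negative moments. Markov's inequality proves (1). With the same probability it also gives $\tau(A_{C_1K})\ge e^{-CK}$, and $\tau(A_k)\le e^{-c''k}$ for all $k\ge CK$. For $\varepsilon<c''/2$ these two bounds imply (2).

The probability that (3) fails is at most $2^{2C_2K}C(\lambda)^{K/T}e^{-\lambda\varepsilon K}$. Choose first $\lambda$ and then $T$ large.

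Finally, Hölder's inequality gives $\mathbb E\prod_{k\in\mathcal K}(e^{\eta_k}Z_kZ_k')^{1/6}\le C^{\#\mathcal K}$. So (4) fails with probability at most $2^{2C_2K}(CM_0^{-1/6})^{\varepsilon K/T}$. Choose $M_0$ large. ∎

### 3.2. The canonical Brownian motion

Let $w_n,w_n'$ be independent Brownian motions. Malliavin's process solves
$$d\Phi_t(x)=\frac1{2\pi}\sum_{n\ge2}\frac{\cos(2\pi n\Phi_t(x))\,dw_n+\sin(2\pi n\Phi_t(x))\,dw_n'}{\sqrt{n^3-n}},\qquad\Phi_0(x)=x.$$
The Itô and Stratonovich forms coincide. The equation has a pathwise unique solution, with a version that is jointly continuous and consists of homeomorphisms [Ma, Fa]. By uniqueness, $\Phi$ has stationary independent increments under composition, and its law is invariant under conjugation by rotations.

Let $\langle\cdot,\cdot\rangle_*$ be the form with kernel
$$\sum_{n\ge2}\frac n{n^2-1}\cos2\pi n(x-y).$$
This kernel differs from the logarithmic kernel of §2.1 by a $C^1$ function. Write $\omega_I$ for normalized length on an arc $I$, and $I(s)=\Phi_s(I)$. The lengths $|I(s)|$ are martingales, and the covariation rate of $\log|I(s)|$ and $\log|J(s)|$ is $\langle\omega_{I(s)},\omega_{J(s)}\rangle_*$.

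For $J\subset I$ we have $\langle\omega_I,\omega_J\rangle_*=\log(1/|I|)+O(1)$. Hence the *ratio process* $D=\log(|I(s)|/|J(s)|)$ satisfies
$$dD=dN+\big(\tfrac12D+O(1)\big)ds,\qquad d\langle N\rangle=\|\delta\|_*^2\,ds=(D+O(1))\,ds,\tag{3.5}$$
where $N$ is a martingale and $\delta=\omega_{I(s)}-\omega_{J(s)}$. Two ratio processes have covariation rate $\langle\delta,\delta'\rangle_*$.

## 4. Probabilistic estimates for regular rings

### 4.1. Notation and statement of the main estimate

Call a random homeomorphism *stationary* if the law of its germ $\phi^x$ does not depend on $x$. All the maps in (1.2) are stationary.

Given $T,T',M$ and a set $S$ of $T$-rings, let $\Pi(S)$ be the set of $T'$-rings $R'$ such that

* $(\phi^x)^{-1}$ is $M$-regular on $R'$, and
* $(\phi^x)^{-1}(R')$ is contained in a member of $S$.

We consider two properties of a stationary homeomorphism.

**(H)** For every $a>0$ there is $C\ge1$ such that, for all large $K$,
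$$\mathbb P\big(\min_\pm|\phi^x(\pm e^{-K})|<e^{-CK}\big)\le e^{-aK}.$$

**P$(q,\zeta)$** For all $\varepsilon>0$ and $T'\ge1$ there are $T\ge1$ and $M$ such that, for all large $K$ and every set $S$ of $T$-rings of depth at most $K$,
$$\mathbb E\exp\big(-qT'\#\Pi(S)\big)\le\exp(-\zeta T\#S+\varepsilon K).\tag{4.1}$$

Property P$(q,\zeta)$ persists when $q$ increases or $\zeta$ decreases. It is enough to check both properties for integer $K$.

We call $\phi$ *admissible* if it is stationary, satisfies (H), and for every $q>1$ satisfies P$(q,\zeta)$ with some $\zeta>1$.

**Theorem 4.1.** *The homeomorphisms in (1.2) are admissible. A composition of independent admissible homeomorphisms is admissible.*

The proof occupies the rest of this section. We use repeatedly that $T\#S\le K$. This has two consequences: an event of probability $O(e^{-\zeta K})$ can be ignored in (4.1), and a factor $e^{o(T)\#S}$ is absorbed by taking $T$ large.

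The definitions also apply to a random family of homeomorphisms. Stationarity then refers to the joint law of the germs. In (H) and (4.1) we take the infimum over the family of $\min_\pm|\phi^x(\pm e^{-K})|$ and of $\#\Pi(S)$.

### 4.2. Compositions

**Lemma 4.2.** *Let $\phi$ and $\psi$ be independent and stationary, and let both satisfy (H). If $\psi$ satisfies P$(q,\zeta)$ and $\phi$ satisfies P$(\zeta,\zeta')$, then $\psi\circ\phi$ is stationary and satisfies (H) and P$(q,\zeta')$. The same holds when $\psi$ is a family.*

*Proof.* We have $(\psi\circ\phi)^x=\psi^{\phi(x)}\circ\phi^x$. The germ $\psi^{\phi(x)}$ is independent of $\phi$ and has the law of $\psi^0$. This gives stationarity and (H).

Take $C$ from (H) for $\phi$, with $a=\zeta'$. Given $\varepsilon$ and an output thickness $T''$, apply P$(q,\zeta)$ for $\psi$ with error $\varepsilon/3C$ to obtain an input thickness $T'$. Then apply P$(\zeta,\zeta')$ for $\phi$, with error $\varepsilon/3$ and output thickness $T'$, to obtain $T$.

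Outside an event of probability $e^{-\zeta'K}$, the rings of $S'=\Pi_\phi(S)$ have depth at most $CK$. By Lemma 2.2(i), $\Pi_\psi(S')\subset\Pi_{\psi\circ\phi}(S)$ once $M$ is enlarged. Conditioning on $\phi$ gives
$$\mathbb Ee^{-qT''\#\Pi_{\psi\circ\phi}(S)}\le e^{-\zeta'K}+e^{\varepsilon K/3}\,\mathbb Ee^{-\zeta T'\#S'}\le e^{-\zeta'T\#S+\varepsilon K}.\qquad∎$$

This proves the second statement of Theorem 4.1.

### 4.3. Quasisymmetric maps

A germ of $\psi\circ\Theta$ is the germ of $\psi$ at a uniformly distributed point $z$. Quasisymmetry gives (H), and it gives the hypotheses of Lemma 2.2(ii) on every $T$-ring, with $M=M(T)$.

Take $T=\log b$ for a large integer $b$. Let $I_j$ be the $b$-adic arc of generation $j$ containing $z$, and put $\rho_j=|\psi(I_{j+1})|/|\psi(I_j)|$. By quasisymmetry, the $j$-th ring has $G\ge\log(1/\rho_j)-C$, and $\rho_j\le Cb^{-\alpha}$. Here $C$ and $\alpha>0$ are independent of $b$.

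Since $\mathbb E[\rho_j\mid I_j]=1/b$, we get
$$\mathbb E[\rho_j^q\mid I_j]\le C(q)\,b^{-1-\alpha(q-1)}.$$
Successive conditioning and Lemma 2.2(ii) prove P$(q,1+\alpha(q-1))$.

### 4.4. The chaos homeomorphism

Property (H) follows from Lemma 3.2(1). Given $q>1$, choose $1<p<\min(q,2/\beta^2)$. We prove P$(q,\zeta_\beta(p))$.

Let $T$ be a large integer and work on the event of Lemma 3.2. Here and in §4.5, the constants in $O(\varepsilon K)$ depend only on $\beta$ and $q$, provided $T$ is large in terms of $\varepsilon$ and $T'$.

Each member of $S$ consists of $T$ consecutive sets $A_k$. Discard it if one of these indices, or the next one, is wild. The indices of the remaining members form a set $\mathcal S$ with $\#\mathcal S\ge T\#S-2\varepsilon K$.

Starting from $a_1=\min\mathcal S$, define recursively:

* $b_i$, the least multiple of $T$ greater than $a_i$;
* $k_i=k(b_i)$;
* $a_{i+1}$, the least element of $\mathcal S$ greater than $k_i$.

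The $a_i$ belong to different members of $S$, so there are at most $K/T$ of them. We have $k_{i+1}\ge k_i+2$. The intervals $[a_i,k_i]$ are disjoint and cover $\mathcal S$, so
$$\sum_i(k_i-a_i)\ge T\#S-O(\varepsilon K).\tag{4.2}$$

Put $X_i=y_{a_i}-y_{k_i}-\log Z_{k_i}$. By Lemma 3.1(i) and (3.4), the ring $R(e^{-b_i},e^{-a_i})$ has
$$G\ge G_i:=X_i-\eta_{a_i}-\eta_{k_i}-\varepsilon(k_i-a_i)-C(\varepsilon).$$
If $G_i>0$, the same inequalities give $\tau(B_{b_i})\le e^{y_{a_i}}$. None of the indices $a_i,\dots,b_i$ is wild, so (R) and Lemma 2.2(ii) apply. Thus this ring contributes at least $G_i/T'-3$ members to $\Pi(S)$. If $G_i\le0$, that bound is trivial. By Lemma 3.2,
$$T'\#\Pi(S)\ge\sum_iX_i-O(\varepsilon K).$$

For a fixed sequence $(a_i,k_i)$, the variables $X_i$ are independent by Lemma 3.1(ii). By (3.2),
$$\mathbb Ee^{-p\sum X_i}\le C^{K/T}e^{-\zeta_\beta(p)\sum(k_i-a_i)}.$$
A possible sequence is specified by two subsets of $[0,2C_2K]$, each of size at most $K/T$. For large $T$ there are at most $e^{\varepsilon K}$ of these. Sum over those that satisfy (4.2). Since $p\le q$ and $\varepsilon$ is arbitrary, we obtain (4.1).

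### 4.5. The inverse of the chaos homeomorphism

We work with the law (3.1). By Cauchy–Schwarz, the exceptional event of Lemma 3.2 is negligible for this law as well, if $a$ is large. Off that event the density is at most $e^{\varepsilon K}$, so we may compute with $\mathbb P^*$. Property (H) follows from Lemma 3.2(1).

Given $q>1$, choose $1<p<2/\beta^2$ with $\chi_\beta(p)\le q$. This is possible because $\chi_\beta(1)=1$. We prove P$(q,p)$. Write $m=\tau(\mathbb T)$.

For a member $R(e^{-u-T},e^{-u})$ of $S$, let $\sigma(u)$ be the last index with $\tau(B_{\sigma(u)})>me^{-u}$. Call $k(\sigma(u))$ the *witness* of this member. Witnesses are nondecreasing in $u$, and are at most $C_2K$.

Divide $S$ into groups in order of increasing $u$. Group $i$ starts with the first unused member. Denote its level by $u_i$ and its witness by $k_i$, and put $\sigma_i=\sigma(u_i)$. The group contains all subsequent members whose witness is at most $k_i+1$. Let $e^{-u_i'}$ be the inner radius of its last member. Then
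$$k_{i+1}\ge k_i+2,\qquad \sum_i(u_i'-u_i)\ge T\#S.$$
The intervals $[\sigma_i,k_i]$ are disjoint, since $\sigma_i\le\sigma_{i+1}\le k_i$ would imply $k_{i+1}=k_i$.

Let $l_i\ge k_i+1$ be maximal such that
$$y_k-\eta_k\ge\log m-u_i'\qquad\text{for all }k_i+2\le k\le l_i.\tag{4.3}$$
For these $k$, each half of $B_k$ has mass at least $me^{-u_i'}$. The witness of the last member of the group is smaller than $k$, so also
$$\tau(B_k)\le me^{-u_i'+T}\le e^{T}e^{y_k}.$$

Consider a $T'$-ring inside $R(e^{-l_i},e^{-k_i-2})$. The bounds just obtained show that $h_\beta$ maps it into the last member of the group. By (R), $h_\beta$ is regular on it unless it meets some $A_k$ with $k$ wild. Therefore
$$T'\#\Pi(S)\ge\sum_i(l_i-k_i)-O(\varepsilon K).\tag{4.4}$$

The lower bound on the masses also shows that $l_i\le k_{i+1}$. Indeed, either $l_i=k_i+1$, or $\tau(B_{l_i})>me^{-u_i'}$ and hence $l_i\le\sigma_{i+1}$. In the same way, every $l_i$ is at most $C_2K+1$.

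Put $X_i=y_{k_i}-y_{l_i}+\log Z_{k_i}$. From (3.4) and the maximality in (4.3) we get
$$y_{k_i}+\log Z_{k_i}\ge\log m-u_i-\eta_{k_i}-\varepsilon(k_i-\sigma_i)-C(\varepsilon),$$
$$y_{l_i}\le\log m-u_i'+\eta_{l_i}+\eta_{l_i+1}.$$
Subtract and sum over $i$. By Lemma 3.2, $\sum X_i\ge T\#S-O(\varepsilon K)$. Together with (4.4), this gives
$$e^{-qT'\#\Pi(S)}\le e^{-pT\#S+O(\varepsilon K)}\prod_ie^{pX_i-q(l_i-k_i)}.$$

For a fixed sequence $(k_i,l_i)$, the factors of the product are independent under $\mathbb P^*$. Each has bounded expectation, by (3.2), Lemma 3.1(ii) and the choice of $p$. As in §4.4 there are at most $e^{\varepsilon K}$ possible sequences. This proves (4.1).

### 4.6. The canonical Brownian motion

We first treat a short time interval.

**Lemma 4.3.** *There are constants $t_*,C_3>0$ such that the following hold for $0<t\le t_*$.*

*(i) The family $(\Phi_s)_{s\le t}$ satisfies (H) and P$(8,2)$.*

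*(ii) For $1<q\le2$, the map $\Phi_t$ satisfies P$(q,\zeta)$, where*
$$1-1/\zeta=e^{-t/2}(1-1/q)-C_3t^2.\tag{4.5}$$

*Proof.* Let $T\ge20$ be an integer. Put $I_j=[-e^{-jT},e^{-jT}]$, with halves $I_j^\pm$, and index the $T$-rings by $j$. To ring $j$ we attach the following ratio processes:

* $\Delta_j=\log(|I_j(s)|/|I_{j+1}(s)|)$, which starts at $T$;
* the four *imbalances* $\log(|I_i(s)|/|I_i^\pm(s)|)$, for $i=j,j+1$, which start at $\log2$;
* $\log(|I_j(s)|/|J(s)|)$, for each dyadic arc $J$ in the ring.

The ring *dies* at the first time $\kappa_j$ at which $|\Delta_j-T|=T/2$ or one of its imbalances equals $T/10$.

*Step 1: covariations.* Take any $n$ rings that are alive at time $s$, and one attached process $D_j$ for each, with $\delta_j$ as in (3.5). We claim that, for any signs,
$$\Big\|\sum\pm\delta_j\Big\|_*^2\le C\sum(D_j+1).\tag{4.6}$$
If $D_j=\Delta_j$ for all $j$, we claim the sharper bound
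$$\Big\|\sum\delta_j\Big\|_*^2\le\sum\Delta_j+Cn.\tag{4.7}$$
The constants are independent of $T$.

The potential of $\omega_I$ oscillates by at most $C(\ell/|I|)^{1/2}$ on any arc of length $\ell$. Suppose $j<j'$, with $m$ of the chosen rings strictly between them. Then $\delta_{j'}$ has mass zero and is carried by $I_{j'}(s)$, and
$$|I_{j'}(s)|\le e^{-mT/2}|I_{j+1}(s)|.$$
For the processes $\Delta_j$ this gives $|\langle\delta_j,\delta_{j'}\rangle_*|\le Ce^{-mT/4}$. With (3.5), this proves (4.7).

In general, put $\rho_j=e^{-T/10}|I_{j+1}(s)|$. Each arc occurring in $\delta_j$ either has length at least $\rho_j$ or lies at distance at least $\rho_j$ from $\Phi_s(0)$. Hence $|\langle\delta_j,\delta_{j'}\rangle_*|\le Ce^{-mT/5}$ for $m\ge1$. For $m=0$ we use Cauchy–Schwarz. This proves (4.6).

*Step 2: deviations.* Choose one attached process $D_j$ for each of $n$ rings, and numbers $b_j\ge(D_j(0)+1)/4$. For small $t$,
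$$\mathbb P\big(\text{each }D_j\text{ moves by }b_j\text{ from its initial value by time }t\wedge\kappa_j\big)\le2^ne^{-c\sum b_j/t}.\tag{4.8}$$
To see this, fix the $n$ directions of movement. Stop each process when it has moved by $b_j$ or when its ring dies. Until then, $D_j+1\le5b_j$. By (3.5) and (4.6), the signed sum of the stopped processes has total drift and quadratic variation at most $Ct\sum b_j$. On the event in question it has increased by $\sum b_j$. The exponential martingale inequality gives (4.8).

The same argument, applied to the single process $\log(1/|\Phi_s(J)|)$ for an arc $J$ of length $e^{-K}$, proves (H) for the family.

*Step 3: losses.* For $j\in S$, put $L_j=2T$ if the ring dies by time $t$. Otherwise let $L_j$ be the largest value of its imbalances during $[0,t]$, rounded up to an integer.

If $L_j\ge3$, then $\Delta_j$ or one of the four imbalances has made a move that is allowed in (4.8) and has size at least $L_j/40$. Summing (4.8) over the choice of processes and over the values of the $L_j$, we find an absolute constant $c_1>0$ such that
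$$\mathbb E\exp\Big(\frac{c_1}t\sum_{j\in S}L_j\Big)\le(C(t)T)^{\#S}\le e^{\varepsilon K}\tag{4.9}$$
when $T$ is large.

Call ring $j$ *wild* if, for some dyadic arc $J$ in it, the corresponding process $D$ moves by $D(0)/2+M_0$ by time $t\wedge\kappa_j$. At each dyadic size there are at most $e^{D(0)}$ such arcs. For small $t$, (4.8) therefore shows that any $n$ given rings are all wild with probability at most $(Ce^{-cM_0/t})^n$. Choose $M_0$ so large that, with probability at least $1-e^{-3K}$, at most $\varepsilon K/T$ members of $S$ are wild.

Suppose a ring survives to time $t$ and is not wild. For all $s\le t$ and all dyadic $J$ in it,
$$e^{-M_0}\Big(\frac{|J|}{|I_j|}\Big)^{3/2}\le\frac{|J(s)|}{|I_j(s)|}\le e^{M_0}\Big(\frac{|J|}{|I_j|}\Big)^{1/2}.$$
A Whitney decomposition extends these bounds, up to constants, to all intervals in the ring. Thus Lemma 2.2(ii) applies at every time $s\le t$, with $G\ge\Delta_j(s)-L_j$.

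In particular, for large $T$ each such ring contributes at least $T/4$ to $T'\#\Pi(S)$ at all times $s\le t$. So, outside the exceptional event,
$$8\inf_{s\le t}T'\#\Pi(S)\ge2T\#S-\sum L_j-2\varepsilon K.$$
With (4.9) and $t_*\le c_1$, this proves (i).

A dead ring has $\Delta_j(\kappa_j)\le L_j$. At time $t$ we therefore also have
$$T'\#\Pi(S)\ge\sum_{j\in S}\big(\Delta_j(t\wedge\kappa_j)-L_j\big)-O(\varepsilon K).\tag{4.10}$$

*Step 4: the sharp exponent.* For $1<p\le4$, let $\lambda$ solve
$$\lambda'=\lambda(\lambda-1)/2,\qquad \lambda(t)=p.$$
Then $\lambda$ is increasing and $1-1/\lambda(0)=e^{-t/2}(1-1/p)$. By Itô's formula, (3.5) and (4.7), the process
$$\exp\Big(-\sum_{j\in S}\lambda(s\wedge\kappa_j)\Delta_j(s\wedge\kappa_j)-Cs\,\#S\Big)$$
is a supermartingale for $C$ large. Indeed, each living $\Delta_j$ enters the drift bound with coefficient $-\lambda'-\lambda/2+\lambda^2/2=0$. Consequently,
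$$\mathbb E\exp\Big(-p\sum_{j\in S}\Delta_j(t\wedge\kappa_j)\Big)\le\exp\big(-\lambda(0)T\#S+C\#S\big).\tag{4.11}$$

Let $r'=c_1/2t$, and let $r=1+O(t)$ be its conjugate exponent. We may assume $r\le2$. Combine (4.10) with Hölder's inequality, using (4.9) and (4.11) with $p=qr$. This proves P$(q,\zeta)$ for $\zeta=\lambda(0)/r$. For this value,
$$1-1/\zeta=e^{-t/2}(1-1/q)-(r-1)(1-e^{-t/2}).$$
The last term is $O(t^2)$, which proves (ii). ∎

Now fix any $t_0>0$ and $1<q\le2$. Write $\Phi_{t_0}$ as a composition of $n$ independent copies of $\Phi_{t_0/n}$. By Lemmas 4.2 and 4.3, it satisfies (H) and P$(q,\zeta)$ with
$$1-1/\zeta\ge e^{-t_0/2}(1-1/q)-C_3t_0^2/n.$$
For large $n$ the right side is positive, and all the intermediate exponents lie in $(1,2]$. So $\Phi_{t_0}$ is admissible. This completes the proof of Theorem 4.1. ∎

## 5. Conclusion of the proof

**Theorem 5.1.** *Let $\phi$ be an admissible random homeomorphism, for instance a finite composition of independent maps of the forms (1.2). Almost surely there is a Jordan curve whose Riemann maps satisfy $\phi=f_+^{-1}\circ f_-$ on $\mathbb T$. Both maps are Hölder continuous, with a deterministic exponent. The curve is conformally removable, and it is unique up to Möbius maps.*

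*Proof.* The compositions in the statement are admissible by Theorem 4.1. We need only (H) and P$(q,\zeta)$ for one pair $(q,\zeta)$ with $\zeta>1$. Put
$$\varepsilon=(\zeta-1)/4,\qquad \delta=\varepsilon/q,\qquad T'=1.$$
Let $S$ consist of all $T$-rings of depth at most $K$, so that $T\#S\ge K-2T$. By (4.1) and Markov's inequality, at each point $x$,
$$\mathbb P\big(\#\Pi(S)\le\delta K\big)\le Ce^{-(\zeta-2\varepsilon)K}=Ce^{-(1+2\varepsilon)K}.$$

Take a grid of $\lceil4e^K\rceil$ equally spaced points. By the Borel–Cantelli lemma, almost surely, for all large integers $K$, every grid point has $\#\Pi(S)>\delta K$.

An arc with $e^{-K-1}<|I|\le e^{-K}$ is contained in $[x-e^{-K},x+e^{-K}]$ for some grid point $x$. Lemma 2.3 therefore verifies the hypotheses of Proposition 2.1, with deterministic $C_0$ and $\alpha$ and a random $\ell_0$. This gives existence, uniqueness, and the Hölder continuity of $f_-$, hence also removability.

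Property (H) with $a=2$, applied on the same grids, shows that $\phi^{-1}$ is almost surely Hölder continuous with a deterministic exponent. Since $f_+=f_-\circ\phi^{-1}$ on $\mathbb T$, the map $f_+$ is Hölder continuous on the circle, and therefore on the closed disc. ∎

**Theorem 5.2.** *Almost surely, $\Phi_t$ is a welding for every $t\ge0$. Its curve is unique up to Möbius maps, and both Riemann maps are Hölder continuous. With the normalization $f_-(z)=z+O(1/z)$, the parametrized curve $f_+|_{\mathbb T}$ depends continuously on $t$ in the uniform norm.*

*Proof.* For $mt_*\le t\le(m+1)t_*$, the map $\Phi_t$ is the composition of $\Phi_{mt_*}$ with a member of an independent copy of the family $(\Phi_s)_{s\le t_*}$. By Theorem 4.1 and Lemmas 4.2 and 4.3(i), this family of compositions satisfies (H) and P$(8,\zeta)$ for some $\zeta>1$. The preceding proof then applies to all these times at once, with common constants.

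By Proposition 2.1 and the common Hölder bound for $\Phi_t^{-1}$, the parametrized curves are equicontinuous on bounded time intervals. Their inverses have a common modulus of continuity. If $t_n\to t$, every subsequential limit of the curves is therefore a Jordan curve. By the maximum principle, it is a normalized welding curve for $\Phi_t$. Uniqueness identifies the limit, and continuity follows. ∎
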